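# Common noise replaces joint monotonicity in finite-state master equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci and Meynard proved global well-posedness of the finite-state master equation with endogenous common noise, assuming that the drift of the noise is jointly monotone with the coefficients of the game. We prove a theorem that contains theirs and also allows an arbitrary Lipschitz drift. The relevant parameter is ε = ℓω/√σ, where ℓ measures the effect of the game on the noise, ω the effect of the noise on the game, and σ is the diffusivity. The lifespan is at least of order log(1/ε). Under a damping condition on the game alone, it is infinite once ε is below a fixed threshold. Blow-up examples show that both statements are sharp up to constants. We also obtain a horizon-independent volatility threshold for finite-state games with a major player, without joint monotonicity or long-time decoupling.

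## 1. Setting and results

We study

$$
\partial_tU+rU+F\cdot\nabla_xU+b\cdot\nabla_pU-\sigma\Delta_pU=G,\qquad U(0,\cdot)=U_0, \tag{1}
$$

for $U:[0,T)\times\Omega\times\mathbb R^m\to\mathbb R^d$. Here $r,\sigma\ge0$, and $F,G,b$ are evaluated at $(x,p,U)$. The data $F,G,b,U_0$ are Lipschitz. The set $\Omega\subset\mathbb R^d$ is closed and convex, or is the closure of a smooth bounded domain. We assume $\langle F(x,p,u),\mathbf n\rangle\ge0$ for every outward normal $\mathbf n$ at $x\in\partial\Omega$.

Let $U$ be continuous, and Lipschitz in $(x,p)$ locally uniformly in time. Its *characteristic* of length $t$ from $(x,p)$ is the solution of

$$
dX_s=-F\,ds,\qquad dP_s=-b\,ds+\sqrt{2\sigma}\,dW_s,\qquad u_s=U(t-s,X_s,P_s),
$$

with coefficients evaluated at $(X_s,P_s,u_s)$. As in [BLL, BM1], $U$ is a *Lipschitz solution* if, for all $(t,x,p)$,

$$
U(t,x,p)=\mathbb E\Big[U_0(X_t,P_t)+\int_0^t(G-ru_s)\,ds\Big].
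$$

There is a unique maximal Lipschitz solution (see §2). Its lifespan is denoted by $T^*$. The symbol $\delta$ denotes the difference of a quantity between two points or two trajectories.

### 1.1. Previous results

The main theorem of Bertucci and Meynard [BM1, Theorem 3.11] gives $T^*=\infty$ (with $r=0$) if, for some symmetric matrix $A$ and some $\alpha>0$,

$$
\begin{aligned}
\langle\delta U_0,\delta x\rangle+\langle A\delta p,\delta p\rangle&\ge\alpha|\delta U_0|^2,\\
\langle\delta G,\delta x\rangle+\langle\delta F,\delta u\rangle+2\langle A\delta b,\delta p\rangle&\ge\alpha(|\delta x|^2+|\delta p|^2).
\end{aligned}\tag{2}
$$

This forces $p\mapsto Ab$ to be strongly monotone, so it excludes every bounded, periodic or double-well drift. The same paper treats autonomous drifts $b=b(p)$ (Theorem 2.12) and a variant of (2) with strong monotonicity in $u$ (Theorem 3.16). Its Example 3.5 shows blow-up for linear data without joint monotonicity. The Peng–Wu condition [PW] is another joint condition involving $b$. Continuous-state analogues of (2) are developed in [BM2].

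Large volatility has been used for continuous-state games with a major player. Delarue and Mou [DM] obtain a volatility threshold for each horizon. It is independent of the horizon when the running interaction between the major and minor players is integrable in time. Meynard [Me] removes this long-time decoupling, but assumes joint monotonicity. To my knowledge, no horizon-independent threshold was known without one of these two assumptions, and no matching blow-up examples were known.

### 1.2. Hypotheses

Choose a splitting $p=(y,\theta)\in\mathbb R^k\times\mathbb R^n$, with $k+n=m$; either factor may be trivial. Split $b=(b',h)$ and $W=(W',W'')$ accordingly, and put $z=(x,y)$ and $f=(F,b')$. We require monotonicity only for frozen $\theta$, and we require none of $h$.

**(M)** There are a symmetric $k\times k$ matrix $A\ge0$ and $\alpha>0$ such that, for all pairs of points *with the same $\theta$*,

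$$
\langle\delta U_0,\delta x\rangle+\langle A\delta y,\delta y\rangle\ge0,
$$
$$
\mathcal M:=\langle\delta G,\delta x\rangle+\langle\delta F,\delta u\rangle+2\langle A\delta b',\delta y\rangle\ge\alpha|\delta z|^2 .
$$

**(M′)** The same, with $\alpha|\delta u|^2$ in place of $\alpha|\delta z|^2$.

**(D)** There are $\kappa\ge0$ and $\gamma>0$ such that, for every $(x,p)$, the map $u\mapsto ru+\kappa F(x,p,u)-2G(x,p,u)$ is $\gamma$-strongly monotone.

The damping condition (D) does not involve $b$. It holds, with no discount, if $F$ is uniformly strongly monotone in $u$. It also holds if $r>2\operatorname{Lip}_uG$.

Let $L$ be a Lipschitz constant of $f,G,U_0$ in $(z,u)$, and let $\ell$ be a Lipschitz constant of $h$ in $(z,u)$. Define

$$
\varpi(a)=\sup\big\{|\Phi(z,\theta,u)-\Phi(z,\tilde\theta,u)|:\ \Phi\in\{f,G,U_0\},\ |\theta-\tilde\theta|\le a\big\},\qquad a\in[0,\infty],
$$

$$
b_*=\sup_{\delta\theta\ne0}\frac{\langle\delta h,-\delta\theta\rangle_+}{|\delta\theta|}\in[0,\infty].
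$$

Both suprema run over all the remaining variables. For example, $b_*<\infty$ if $h$ is a bounded function plus a monotone function of $\theta$.

A constant is *structural* if it depends only on $\alpha,L,\|A\|,r$, and on $\kappa,\gamma$ when (D) is assumed. In particular, it does not depend on the dimensions, the horizon, $\sigma$, $h$, or any Lipschitz constant in $\theta$.

### 1.3. New results

**Theorem 1.** Assume (M) or (M′).

**(a)** If $\ell=0$, in particular if $n=0$, then $T^*=\infty$ for every $\sigma\ge0$.

Now let $\ell,\sigma>0$, suppose that $\varpi(b_*+\sqrt{n\sigma})\le\omega$ for some $\omega\in(0,\infty)$, and set

$$\varepsilon=\ell\omega/\sqrt\sigma .$$

There are structural constants $c,\varepsilon_0>0$ such that:

**(b)** $T^*\ge c\log(\varepsilon_0/\varepsilon)$.

**(c)** If (M) and (D) hold and $\varepsilon\le\varepsilon_0$, then $T^*=\infty$ and $\sup_{t\ge0}\operatorname{Lip}U(t,\cdot)<\infty$.

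Part (a) with $k=m$ contains Theorems 3.11 and 3.16 of [BM1], and shows that the term $\alpha|\delta U_0|^2$ in (2) can be dropped. With $k=0$ it gives the autonomous theorem of [BM1], with the hypotheses in their integrated form. The main new content is in (b) and (c). Taking $k=0$ in (c) gives the following.

**Corollary.** Assume (D), and assume that for each fixed $p$,
$$\langle\delta U_0,\delta x\rangle\ge0,\qquad \langle\delta G,\delta x\rangle+\langle\delta F,\delta u\rangle\ge\alpha|\delta x|^2.$$
If the oscillation of $F,G,U_0$ in $p$ is at most $\omega$, then (1) has a unique global Lipschitz solution for **every** Lipschitz drift $b(x,p,u)$, provided that
$$\sigma\ge\varepsilon_0^{-2}\,\omega^2\,(\operatorname{Lip}_{x,u}b)^2 .$$
If instead $b_*<\infty$ and $\varpi(a)=o(a)$ as $a\to\infty$, the solution is global for all large $\sigma$.

**Theorem 2 (sharpness).** There are smooth data satisfying (M) with $k=0$, $m=1$, $r=0$, $\alpha=1$ and $L=4$, with the following properties.

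1. For any $\ell,\omega,\sigma>0$ with $\varepsilon\ge24$, there are such data with $\varpi(\infty)\le\omega$, satisfying (D) with $(\kappa,\gamma)=(0,2)$, for which $T^*\le\pi$.
2. For any $\ell,\omega,\sigma>0$, there are such data with $\varpi(\infty)\le\omega$ for which $T^*\le\pi+\log_+(24/\varepsilon)$.
3. There are such data satisfying (D), with $b$ bounded and $\varpi(a)\le a$, for which $T^*\le\pi$ for every $\sigma$.

Thus the threshold $\sigma\asymp\ell^2\omega^2$ in (c) has the optimal order. The logarithm in (b) is optimal, and (D) cannot be deleted from (c). In the Corollary, sublinear growth cannot be replaced by linear growth.

Finally, consider the finite-state system with a major player, of the type introduced in [LL]:

$$
\begin{aligned}
\partial_t\varphi+r\varphi+F\cdot\nabla_x\varphi+H(x,p,U,\nabla_p\varphi)-\sigma\Delta_p\varphi&=0,&\varphi(0)&=\varphi_0,\\
\partial_tU+rU+F\cdot\nabla_xU+\nabla_vH(x,p,U,\nabla_p\varphi)\cdot\nabla_pU-\sigma\Delta_pU&=G,&U(0)&=U_0 .
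\end{aligned}\tag{3}
$$

Lipschitz solutions of (3) are defined in §6.

**Theorem 3.** Let $\Omega$ be closed and convex. Let $F,G,U_0$ satisfy (M) with $k=0$, (D), and $\varpi(\infty)<\infty$. Let $\varphi_0$ be Lipschitz. Let $H(x,p,u,v)$ be Lipschitz in $(x,p,u)$ uniformly in $v$, with $\nabla_vH$ Lipschitz and $\nabla_vH(\cdot,0)$ bounded. Then there is $\sigma_0<\infty$ such that (3) has a unique Lipschitz solution on $[0,\infty)$ for every $\sigma\ge\sigma_0$.

No monotonicity or convexity is required of $H$ or $\varphi_0$, the interaction does not decay in time, and $r=0$ is allowed. Theorem 3 concerns finite state spaces, so it does not contain the continuous-state theorems of [DM, Me].

**Method and credit.** The quadratic form in Lemma 1 follows Lions [Li] and [BM1]; see also [Y]. The use of Girsanov's theorem and BMO bounds at large volatility follows [DM]. The two additional steps are Lemmas 2 and 3. Lemma 2 derives a horizon-independent, discounted BMO bound from frozen monotonicity, by comparing two characteristics with independent noises. Lemma 3 builds this bound into a random correction of the quadratic form.

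## 2. Preliminaries

We use the standard local theory of forward–backward SDEs ([De], [FIP, §3]; see also [BLL]).

> Consider a Markovian FBSDE with time-independent coefficients and a constant, possibly degenerate, diffusion matrix. Suppose that its drift and driver are Lipschitz on every set where the martingale integrand is bounded. For a Lipschitz terminal datum, there is a continuous, spatially Lipschitz decoupling field, with bounded martingale integrands, on a short interval. The length of this interval is bounded below in terms of the coefficients and the Lipschitz constant of the datum. For globally Lipschitz coefficients, square-integrable solutions are unique on short intervals.

The locally Lipschitz case is obtained in [FIP] by truncating the integrand. Truncation also gives uniqueness among solutions with bounded integrands.

To apply this, extend the data from $\Omega$ to $\mathbb R^d$ in a Lipschitz way, using the projection onto $\Omega$ in the convex case. Trajectories starting in $\Omega$ remain there by Nagumo's theorem. Restricting to $\Omega$ and restarting gives a unique maximal Lipschitz solution, and

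$$
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\operatorname{Lip}U(t,\cdot)=\infty. \tag{4}
$$

By the Markov property and martingale representation, every characteristic satisfies

$$
du_s=(ru_s-G)\,ds+\Gamma_s\,dW_s,\qquad \mathbb E\int_0^t|\Gamma_s|^2ds<\infty. \tag{5}
$$

We write $\Gamma=(\Gamma',\Gamma'')$ according to $W=(W',W'')$, and use the Frobenius norm for integrands.

If $dV=a\,ds+d(\text{local martingale})$, put $\mathcal A_\rho V=a-\rho V$. A bounded local supermartingale is a supermartingale. Hence, if $V$ is bounded and $\mathcal A_\rho V\le N$ for a constant $N$, then

$$
V_0\ge e^{-\rho t}\,\mathbb EV_t-N\int_0^te^{-\rho s}ds. \tag{6}
$$

In §§3–4, the letters $C$ and $c$ denote positive structural constants.

## 3. Three lemmas

For two points $(z,\theta,u)$ and $(\tilde z,\tilde\theta,\tilde u)$, write
$$\xi=(\xi_x,\xi_y)=z-\tilde z,\qquad \eta=u-\tilde u,\qquad w=(\xi,\eta).$$
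We abbreviate $\varpi(|\delta\theta|)$ to $\varpi$. With $\Lambda=2L^2+1$ and a positive function $\beta$, set

$$
Q_t(w)=\langle\xi_x,\eta\rangle+\langle A\xi_y,\xi_y\rangle+\beta(t)\big(\Lambda|\xi|^2-|\eta|^2\big),
$$

$$
\mathcal D_t^\rho=\partial_tQ_t+\rho Q_t+\nabla_\xi Q_t\cdot\delta f+\nabla_\eta Q_t\cdot(\delta G-r\eta).
$$

**Lemma 1.** Assume (M) or (M′). There are structural constants $\mu_0\in(0,1]$ and $\nu\ge0$, with $\nu=0$ when (M) and (D) are assumed, such that the following holds. Given $T<\infty$, put $\mu=\mu_0e^{-\nu T}$. There is a smooth $\beta:[0,T]\to[\mu,1]$ such that, for all pairs of points, all $t\le T$ and all $\rho$ with $|\rho-r|\le\mu$,

$$
\mathcal D_t^\rho\ge\mu|w|^2-C\mu^{-1}\varpi^2, \tag{7}
$$

$$
Q_0(w)\ge\mu|w|^2-C\mu^{-1}\varpi^2\qquad\text{if }\eta=\delta U_0, \tag{8}
$$

$$
Q_t(w)+\tfrac\mu2|w|^2\le C\mu^{-1}|\xi|^2-\tfrac\mu4|\eta|^2 . \tag{9}
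$$

*Proof.* First let $\theta=\tilde\theta$ and $\rho=r$. Expand $\mathcal D^r_t$ and discard the nonnegative terms $r\langle A\xi_y,\xi_y\rangle$ and $r\beta\Lambda|\xi|^2$. This gives

$$
\mathcal D_t^r\ge\mathcal M+\beta'\big(\Lambda|\xi|^2-|\eta|^2\big)+\beta\big(r|\eta|^2+2\Lambda\langle\xi,\delta f\rangle-2\langle\eta,\delta G\rangle\big). \tag{10}
$$

*Case (M).* If (D) is assumed, take $\nu=0$. Otherwise take $\kappa=0$, $\gamma=1$ and $\nu=2L+1$. In both cases, changing $u$ and $z$ one at a time gives

$$
\langle\kappa\,\delta F-2\,\delta G,\eta\rangle+(r+\nu)|\eta|^2\ge\gamma|\eta|^2-C|\xi||\eta|.
$$

Let $\beta(t)=\beta_0e^{-\nu t}$ with $\kappa\beta_0\le\frac12$. We have
$$\mathcal M\ge\tfrac\alpha2|\xi|^2+\kappa\beta\mathcal M,\qquad \mathcal M\ge\langle\delta F,\eta\rangle-C|\xi||w|.$$
So, for a small structural $\beta_0$, (10) yields

$$
\mathcal D_t^r\ge\tfrac\alpha2|\xi|^2+\beta\big(\gamma|\eta|^2-C|\xi||w|\big)\ge\tfrac\gamma2\beta|w|^2 .
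$$

*Case (M′).* The last term of (10) is at least $-C_1\beta|w|^2$. Take $\nu=C_1+1$ and $\beta(t)=\beta_0e^{\nu(t-T)}$, with $\beta_0=\min(1,\alpha/(2\nu))$. Then

$$
\mathcal D_t^r\ge\alpha|\eta|^2+\nu\beta(|\xi|^2-|\eta|^2)-C_1\beta|w|^2\ge\beta|w|^2 .
$$

In both cases $\beta\ge\beta_0e^{-\nu T}$, $|Q_t|\le C|w|^2$ and $|\nabla Q_t|\le C|w|$. For $\mu_0$ small we therefore have $\beta\ge4\mu$, and $\mathcal D^\rho_t\ge2\mu|w|^2$ whenever $|\rho-r|\le\mu$. If moreover $\eta=\delta U_0$, then $|\eta|\le L|\xi|$, and so $Q_0(w)\ge\beta(0)|w|^2\ge4\mu|w|^2$.

For general $\tilde\theta$, each of $\delta f,\delta G,\delta U_0$ differs by at most $\varpi$ from its value at $\tilde\theta=\theta$. Young's inequality then gives (7) and (8). Finally, the left side of (9) is at most $|\xi||\eta|+C|\xi|^2-\frac\mu2|\eta|^2$, which gives (9). ∎

From now on $T,\mu,\beta$ are as in Lemma 1, and $t<\min(T,T^*)$.

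**Lemma 2.** Let $\sigma>0$ and $\varpi(b_*+\sqrt{n\sigma})\le\omega$. Along any characteristic of length $t$, with $(\mathcal F_s)$ the filtration of $W$,

$$
K_s:=\mathbb E\Big[\int_s^te^{-(r+\mu)(\tau-s)}|\Gamma''_\tau|^2d\tau\,\Big|\,\mathcal F_s\Big]\le\bar K:=C\omega^2\mu^{-5},\qquad 0\le s\le t.
$$

*Proof.* Fix $s$ and put $\rho=r+\mu$. Let $\tilde W''$ coincide with $W''$ up to time $s$, and have increments independent of $W$ afterwards. Consider a second characteristic from the same point, driven by $(W',\tilde W'')$. Then $w_s=0$ and $\delta\theta_s=0$. Let $\mathbb E_*$ denote expectation conditional on an arbitrary event of $\mathcal F_s$ of positive probability.

We first show that

$$
\mathbb E_*\,\varpi(|\delta\theta_{s+a}|)^2\le18\,\omega^2(1+a)^2. \tag{11}
$$

This is immediate if $b_*=\infty$. Otherwise put $R=b_*+\sqrt{n\sigma}$ and $q=\sup_{0\le a'\le a}\mathbb E_*|\delta\theta_{s+a'}|^2$. Itô's formula gives $q\le2b_*a\sqrt q+4n\sigma a$. Hence
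$$q\le4b_*^2a^2+8n\sigma a\le8R^2(1+a)^2.$$
Since $\varpi$ is nondecreasing and subadditive, $\varpi(|\delta\theta|)\le\omega(1+|\delta\theta|/R)$. This proves (11).

After time $s$ we have $d\xi=-\delta f\,d\tau$. The quadratic variation of $\eta$ has density
$$|\Gamma'-\tilde\Gamma'|^2+|\Gamma''|^2+|\tilde\Gamma''|^2\ge|\Gamma''|^2.$$
Apply Itô's formula to $e^{-\rho(\tau-s)}Q_{t-\tau}(w_\tau)$. The stochastic integral is a true martingale, by (5) and $\mathbb E\sup|w|^2<\infty$. Since $w_s=0$ and $\beta\ge\mu$,

$$
0\ge\mathbb E_*\Big[e^{-\rho(t-s)}Q_0(w_t)+\int_s^te^{-\rho(\tau-s)}\big(\mathcal D^\rho_{t-\tau}+\mu|\Gamma''_\tau|^2\big)d\tau\Big].
$$

By (7), (8), (11) and $\rho\ge\mu$,

$$
\mu\,\mathbb E_*\!\int_s^te^{-\rho(\tau-s)}|\Gamma''_\tau|^2d\tau\le\frac{C\omega^2}{\mu}\Big(\sup_{a\ge0}e^{-\mu a}(1+a)^2+\int_0^\infty e^{-\mu a}(1+a)^2da\Big)\le\frac{C\omega^2}{\mu^4}.
$$

The conditioning event was arbitrary, so the lemma follows. ∎

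By martingale representation, $K$ has a continuous version, and for some process $\zeta$,

$$
0\le K\le\bar K,\qquad dK=\big((r+\mu)K-|\Gamma''|^2\big)ds+\bar K\,\zeta\cdot dW. \tag{12}
$$

The next lemma bounds the cost of shifting the noise of the second trajectory by a drift $e$.

**Lemma 3.** Let $K$ satisfy (12). Let $(z,\theta,u)$ and $(\tilde z,\tilde\theta,\tilde u)$ be continuous adapted processes on $[0,t]$ such that

$$
d\xi=-\delta f\,ds,\qquad d\eta=\big(r\eta-\delta G+(\Gamma''-\Xi'')e\big)ds+\Xi\,dW, \tag{13}
$$

where $\Xi=(\Xi',\Xi'')$, and $e$ is a bounded progressive $\mathbb R^n$-valued process. There is a process $j$, with $0\le j\le\mu/2$, such that $V_s=Q_{t-s}(w_s)+j_s|w_s|^2$ satisfies, for $|\rho-r|\le\mu$,

$$
\mathcal A_\rho V\le-\frac\mu2|w|^2+\frac C\mu\Big(\varpi^2+(\bar K+|w|^2)|e|^2\Big). \tag{14}
$$

*Proof.* Put $a=|\Gamma''|/\sqrt{\bar K}$ and $E=|w||e|(|\Gamma''|+|\Xi|)$. By Itô's formula and (7),

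$$
\begin{aligned}
\mathcal A_\rho\big(Q_{t-s}(w_s)\big)&=-\mathcal D^\rho_{t-s}-\beta|\Xi|^2+\nabla_\eta Q\cdot(\Gamma''-\Xi'')e\\
&\le-\mu|w|^2-\mu|\Xi|^2+C\mu^{-1}\varpi^2+CE .
\end{aligned}
$$

Let $J=K/\bar K-\frac14(K/\bar K)^2\in[0,1]$. On $[0,1]$, the function $q\mapsto q-q^2/4$ has first derivative in $[\frac12,1]$ and second derivative $-\frac12$. By (12), the drift of $J$ is therefore at most
$$r+1-\tfrac12a^2-\tfrac14|\zeta|^2.$$
The drift of $|w|^2$ is at most $C|w|^2+C\varpi^2+2E+|\Xi|^2$. The covariation of $J$ and $|w|^2$ has density at most
$$2|w||\Xi||\zeta|\le\tfrac14|\zeta|^2|w|^2+4|\Xi|^2.$$
In the product rule the terms containing $\zeta$ cancel, and we obtain

$$
\mathcal A_\rho(J|w|^2)\le\big(C_2-\tfrac12a^2\big)|w|^2+5|\Xi|^2+C\varpi^2+2E
$$

with $C_2$ structural. Take $\lambda=\mu/(2C_2+10)$ and $j=\lambda J$. Then

$$
\mathcal A_\rho V\le-\tfrac\mu2|w|^2-\tfrac\lambda2a^2|w|^2-\tfrac\mu2|\Xi|^2+C\mu^{-1}\varpi^2+C_3E .
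$$

By Young's inequality,
$$C_3E\le\tfrac\lambda2a^2|w|^2+\tfrac\mu2|\Xi|^2+C\mu^{-1}(\bar K+|w|^2)|e|^2.$$
This proves (14). ∎

## 4. Proof of Theorem 1

Fix $T<\infty$, $t<\min(T,T^*)$, and two initial points at distance $d_0$. Let $\bar L$ be a Lipschitz constant of all the data, so that $\varpi(a)\le\bar La$. We use two further kinds of constants, both independent of the initial points:

- $\bar C$ may depend on the data, $\sigma$, $\omega$ and $\mu$, but not on $t$ or on the Lipschitz constant of $U$;
- $C'$ may also depend on $t$ and on $\sup_{s\le t}\operatorname{Lip}U(s,\cdot)$.

**Part (a).** Drive both characteristics by the same $W$. By Gronwall's lemma, $w$ is bounded. Since $h$ depends only on $\theta$, we also have $|\delta\theta_s|\le e^{\bar LT}|\delta\theta_0|$. Itô's formula and (7) give
$$\mathcal A_r\big(Q_{t-s}(w_s)\big)\le-\mathcal D^r_{t-s}\le C\mu^{-1}\varpi^2.$$
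By (6), (8) and (9),

$$
|\eta_0|^2\le C\mu^{-2}|\xi_0|^2+\bar C(1+T)e^{2\bar LT}|\delta\theta_0|^2 .
$$

Since $\eta_0$ is the difference of the values of $U(t,\cdot)$ at the two points, (4) gives $T^*\ge T$. As $T$ was arbitrary, $T^*=\infty$.

**Parts (b) and (c).** Let $(z,\theta,u)$ be the characteristic from the first point. Starting from the second point, define

$$
\tilde\theta_s=\theta_s-\delta\theta_0,\qquad d\tilde z=-f(\tilde z,\tilde\theta,\tilde u)\,ds+\sqrt{2\sigma}\,(0,dW'),\qquad\tilde u_s=U(t-s,\tilde z_s,\tilde\theta_s).
$$

Pathwise, this is a Lipschitz ODE for $\tilde z-\sqrt{2\sigma}(0,W')$, and its $x$-component stays in $\Omega$. Set

$$
e_s=\frac{h(z_s,\theta_s,u_s)-h(\tilde z_s,\tilde\theta_s,\tilde u_s)}{\sqrt{2\sigma}}.
$$

Gronwall's lemma and the definition of $\ell$ give

$$
|w_s|+|e_s|\le C'd_0,\qquad |e_s|^2\le\sigma^{-1}\big(\ell^2|w_s|^2+\bar L^2|\delta\theta_0|^2\big). \tag{15}
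$$

Since $e$ is bounded, $\tilde W=(W',W''-\int_0^\cdot e\,ds)$ is a Brownian motion under an equivalent probability, by Girsanov's theorem. Moreover,
$$d\tilde\theta=-h(\tilde z,\tilde\theta,\tilde u)\,ds+\sqrt{2\sigma}\,d\tilde W''.$$
So the second trajectory is the characteristic driven by $\tilde W$, and (5) gives

$$
d\tilde u=(r\tilde u-\tilde G)\,ds+\tilde\Gamma\,d\tilde W=(r\tilde u-\tilde G-\tilde\Gamma''e)\,ds+\tilde\Gamma\,dW .
$$

Thus (13) holds under the original probability, with $\Xi=\Gamma-\tilde\Gamma$. Apply Lemmas 2 and 3 with $\rho=r+\mu$, and use (15):

$$
\mathcal A_\rho V\le\Big(C_4\varepsilon^2\mu^{-6}-\frac\mu2\Big)|w|^2+\bar C|\delta\theta_0|^2+C'd_0^4,
$$

where $C_4$ is structural. Suppose that

$$
\varepsilon^2\le\mu^7/(2C_4). \tag{16}
$$

The process $V$ is bounded, and $V_t\ge-\bar C|\delta\theta_0|^2$ by (8). Since $\int_0^te^{-\rho s}ds\le1/\mu$, (6) gives $V_0\ge-\bar C|\delta\theta_0|^2-C'd_0^4$. By (9),

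$$
|\eta_0|\le C\mu^{-1}|\xi_0|+\bar C|\delta\theta_0|+C'd_0^2 . \tag{17}
$$

Any two points of $\Omega\times\mathbb R^m$ are joined inside this set by a path whose length is at most $C_\Omega$ times their distance. Divide the path into $N$ pieces of equal length, sum (17), and let $N\to\infty$. The terms containing $C'$ disappear, and

$$
\operatorname{Lip}U(t,\cdot)\le C_\Omega(C\mu^{-1}+\bar C)\qquad\text{for all }t<\min(T,T^*).
$$

By (4), condition (16) therefore implies $T^*\ge T$.

Put $\varepsilon_0=(\mu_0^7/(2C_4))^{1/2}$. Then (16) reads $\varepsilon\le\varepsilon_0e^{-7\nu T/2}$. Applying Lemma 1 without (D), so that $\nu>0$, proves (b) with $c=2/(7\nu)$. Under (M) and (D) we have $\nu=0$. Then neither (16) nor the Lipschitz bound depends on $T$, which proves (c). ∎

## 5. Proof of Theorem 2

Let $\chi$ be smooth, nondecreasing and 1-Lipschitz, with $|\chi|\le1$ and $\chi(a)=a$ for $|a|\le\frac12$. In cases 1 and 2 put
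$$g(p)=\tfrac\omega4\sin(p/\sqrt\sigma),\qquad\text{so that }\sigma g''=-g.$$
In case 3 put $g(p)=p$. The data are as follows.

*Case 1.* On $\Omega=[-1,1]$,
$$F=x+\chi(u-g),\qquad G=x-u+2g,\qquad U_0=x+g,\qquad b=\ell\chi(x)\cos(p/\sqrt\sigma).$$

*Case 2.* On $\Omega=[-1,1]\times\mathbb R$,
$$F=\big(x_1+\chi(u_1-g),\,-3x_2\big),\qquad G=\big(x_1-u_1+2g,\ x_2+3u_2\big),$$
$$U_0=(x_1+x_2+g,\ x_1+x_2),\qquad b=\ell\chi(u_2)\cos(p/\sqrt\sigma).$$

*Case 3.* On $\Omega=[-1,1]$,
$$F=x+\chi(u-p),\qquad G=x-u+p,\qquad U_0=x+p,\qquad b=3\chi(x).$$

In each case the boundary condition holds. For fixed $p$, the map $U_0$ is monotone and $\mathcal M=|\delta x|^2+\delta\chi\,\delta u_1\ge|\delta x|^2$. The claims about $L$, $\ell$, $\varpi$ and (D) are immediate.

In case 2 we only use characteristics starting with $x_2=0$; this coordinate then stays zero. Let $X$ be the first coordinate of the state, and let $Y=u_1-g(P)$. Put $Y'=X$ in cases 1 and 3, and $Y'=u_2$ in case 2. Writing $dM$ for a generic local martingale increment, Itô's formula gives

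$$
dX=-(X+\chi(Y))\,ds,\qquad dY=\big(-X+Y+c_*\chi(Y')N\big)ds+dM,\qquad Y_t=Y'_t=X_t. \tag{18}
$$

Here $c_*=\varepsilon/4$ and $N_s=\cos^2(P_s/\sqrt\sigma)$ in cases 1 and 2, while $c_*=6$ and $N=\frac12$ in case 3. In case 2 we also have $dY'=-3Y'ds+dM$.

**Step 1: $U(t,0,p)=g(p)\mathbf e_1$ for $t<T^*$.** Work on a compact subinterval of $[0,T^*)$, on which $U$ is uniformly Lipschitz. The claim is true at time 0. Suppose that it holds at time $t_0$, and take a characteristic of length $t_0+\tau$ from $(0,p)$.

We have $X_0=0$ and $|Y_\tau|+|Y'_\tau|\le C'|X_\tau|$. The drifts of $X,Y,Y'$ are bounded by $C'(|X|+|Y|+|Y'|)$. Integrating $X$ forward and $Y,Y'$ backward shows that
$$I=\sup_{s\le\tau}\mathbb E(|X_s|+|Y_s|+|Y'_s|)$$
satisfies $I\le C'\tau I$. So $I=0$ for $\tau<1/C'$, and the claim follows by induction.

**Step 2: a Riccati equation.** Put $t=\pi+\log_+(6/c_*)$, which equals $\pi$ in cases 1 and 3. Suppose that $T^*>t$. Take the characteristic of length $t$ with $X_0=x>0$ and $P_0=0$.

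By Step 1, $|Y|+|Y'|\le C'|X|$. Hence $x/C'\le X_s\le C'x$ on $[0,t]$. For small $x$, the function $\chi$ therefore acts as the identity in (18). The ratios $R=Y/X$ and $S=Y'/X$ are bounded, and

$$
dR=(R^2+2R-1+c_*SN)\,ds+dM,\qquad R_t=S_t=1. \tag{19}
$$

In cases 1 and 2, $|P_s-\sqrt{2\sigma}W_s|\le C'x$ and $\mathbb E\cos^2(\sqrt2W_s)=\frac12(1+e^{-4s})$. So in all three cases, $\mathbb EN_s\ge\frac12$ on $[0,t]$ when $x$ is small.

**Step 3: $c_*S\ge6$ on $[0,\pi]$.** In cases 1 and 3 we have $S=1$ and $c_*\ge6$. In case 2, $Y'_s=e^{3(t-s)}\mathbb E[X_t\mid\mathcal F_s]>0$, so $S>0$. The drift in (19) is then at least $(R+3)(R-1)$. It follows that
$$\exp\Big(-\int_0^s(R_\tau+3)\,d\tau\Big)(R_s-1)$$
is a bounded submartingale with terminal value 0. Thus $R\le1$.

Since $dS=(R-2)S\,ds+dM$, the process $e^sS_s$ is a bounded supermartingale. Hence $S_s\ge e^{t-s}\ge6/c_*$ for $s\le\pi$.

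**Step 4: blow-up.** Let $q(s)=1+\mathbb ER_s$. By (19), Steps 2 and 3, and Jensen's inequality, $q'\ge q^2+1$ on $[0,\pi]$. Then $\arctan q$ increases by at least $\pi$ on this interval, which is impossible for a finite function $q$. So $T^*\le t$. ∎

## 6. Proof of Theorem 3

Here $z=x$, $\theta=p$ and $f=F$, and we write $h=\nabla_vH$.

As in [Me], solutions are decoupling fields of the characteristic system. We use the version of this system in which $P$ has no drift. A *Lipschitz solution* of (3) is a continuous pair $(U,\varphi)$, Lipschitz in $(x,p)$ locally uniformly in time and equal to $(U_0,\varphi_0)$ at time 0, with the following property. For each $(t,x,p)$ there are processes, adapted to a Brownian motion $B$, with $Z$ and $v$ bounded, such that

$$
\begin{aligned}
&P_s=p+\sqrt{2\sigma}B_s,\qquad dX=-F\,ds,\qquad X_0=x,\qquad (u_s,\phi_s)=(U,\varphi)(t-s,X_s,P_s),\\
&du=(ru-G+Zh)\,ds+\sqrt{2\sigma}\,Z\,dB,\qquad d\phi=(r\phi+H)\,ds+\sqrt{2\sigma}\,v\cdot dB .
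\end{aligned}
$$

Here $H$ and $h$ are evaluated at $(X,P,u,v)$. For smooth solutions this is Itô's formula, with $Z=D_pU$ and $v=\nabla_p\varphi$.

The drivers are Lipschitz on sets where $(Z,v)$ is bounded. By §2, there is a unique maximal solution, and (4) holds for the pair $(U,\varphi)$.

Assume $\sigma\ge1$ and fix $t<T^*$. By (D), the constant $\mu$ of Lemma 1 does not depend on the horizon. In this section, $C$ may depend on all the data, but not on $\sigma$, $t$ or the solution.

**Step 1: the bound (12).** The process $h$ is bounded. Let $\mathbb P^1$ be the equivalent probability under which
$$W=B+\frac1{\sqrt{2\sigma}}\int_0^\cdot h\,ds$$
is a Brownian motion. Then (5) holds with $\Gamma=\sqrt{2\sigma}Z$. Define $K$ as in Lemma 2, using $\mathbb P^1$ and the filtration of $B$.

Fix $s$. Let $\hat B$ agree with $B$ up to time $s$, and have increments independent of $B$ afterwards. Define a second solution by applying the same nonanticipating functionals to $\hat B$. It agrees with the first solution up to time $s$.

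Multiply the density of $\mathbb P^1$ by the stochastic exponential of $-\int_s^\cdot\hat h\cdot d\hat B/\sqrt{2\sigma}$ at time $t$. This factor has conditional mean one given $B$, so the new probability agrees with $\mathbb P^1$ on the σ-field generated by $B$. Under the new probability, both solutions satisfy (5), and their Brownian motions have independent increments after time $s$.

Inequality (11) holds trivially with $\omega=1+\varpi(\infty)$. The rest of the proof of Lemma 2 then gives $K\le\bar K$, with $\bar K$ independent of $\sigma$ and $t$. Martingale representation is preserved by an equivalent change of measure, so (12) holds under $\mathbb P^1$.

**Step 2: the Lipschitz estimate.** Take a second solution from $(\tilde x,\tilde p)$, at distance $d_0$ from $(x,p)$, driven by the same $B$. Then $\delta p=P-\tilde P$ is constant. Put $\psi=\phi-\tilde\phi$. Gronwall's lemma gives $|w|+|\psi|\le C'd_0$, where $C'$ may depend on $t$ and on the Lipschitz constant of $(U,\varphi)$ on $[0,t]$.

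Under $\mathbb P^1$, (13) holds with $\Xi=\sqrt{2\sigma}(Z-\tilde Z)$ and $e=(h-\tilde h)/\sqrt{2\sigma}$. We have
$$|e|^2\le C\sigma^{-1}(|w|^2+|\delta p|^2+|\delta v|^2).$$
Apply Lemma 3, this time with $\rho=r-\mu$. If $d_0$ is so small that $|w|\le1$, then

$$
\mathcal A_\rho V\le-\tfrac\mu2|w|^2+C\sigma^{-1}\big(|w|^2+|\delta v|^2\big)+C|\delta p|^2 . \tag{20}
$$

Next, $d\psi=(r\psi+I)\,ds+\sqrt{2\sigma}\,\delta v\cdot dW$, where $I=H-\tilde H-h\cdot\delta v$. By Taylor's formula,
$$|I|\le C(|w|+|\delta p|+|\delta v|^2).$$
Since $2r-\rho\ge\mu$, Young's inequality gives, for $d_0$ small,

$$
\mathcal A_\rho(\psi^2)=(2r-\rho)\psi^2+2\psi I+2\sigma|\delta v|^2\ge\sigma|\delta v|^2-C_5\big(|w|^2+|\delta p|^2\big). \tag{21}
$$

Here the smallness of $d_0$ is used only to absorb $C|\psi||\delta v|^2$ into $\sigma|\delta v|^2$.

Choose $\lambda'>0$ with $\lambda'C_5\le\mu/4$ and $\lambda'(\operatorname{Lip}\varphi_0)^2\le\mu$. By (20) and (21), there is $\sigma_0$, depending only on the data, such that for $\sigma\ge\sigma_0$,

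$$
\mathcal A_\rho(V-\lambda'\psi^2)\le C|\delta p|^2 .
$$

By (8), $V_t-\lambda'\psi_t^2\ge-C|\delta p|^2$. Using (6), (9) and $\rho\ge-1$, we conclude that

$$
\tfrac\mu4|\eta_0|^2+\lambda'\psi_0^2\le C|\xi_0|^2+Ce^{t}|\delta p|^2
$$

for all sufficiently close pairs of points. Subdividing segments gives
$$\operatorname{Lip}(U,\varphi)(t,\cdot)\le Ce^{t/2}\qquad\text{for all }t<T^*.$$
By (4), $T^*=\infty$. ∎
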